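\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\CON}{\mathsf{CON}}
\newcommand{\CONr}{\mathsf{CON}^{\mathsf{rel}}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Thm}{\mathsf{Thm}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Sb}{\mathsf{S}^1_2}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{The second incompleteness theorem without a base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove G\"odel's second incompleteness theorem for arbitrarily weak first-order theories. Suppose that a theory defines objects called variables and formulas, total operations that build formulas, and a predicate of formulas. Suppose it proves that the predicate is closed under the axioms and rules of logic, and proves uniformly that the predicate holds of its own axioms. If it also proves that the predicate fails of falsum, then it is inconsistent. L\"ob's theorem holds in the same generality. We assume no arithmetic, no G\"odel numbering, no unique readability, no diagonal lemma and no third derivability condition.

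Thus a theory that proves its own consistency, such as Pakhomov's $\mathsf{H}_{<\omega}$, must leave some clause in the definition of provability unproved, however it represents syntax. For theories that code syntax in an arithmetic with partial operations we determine exactly when this escape is available. Up to elementary changes of numbering, such a theory has a consistent extension proving its own consistency iff it has no very short proofs that large numbers exist. One true $\Pi_1$ axiom without self-reference then suffices.
\end{abstract}

\section{Introduction}
G\"odel's second incompleteness theorem (G2) is normally stated for theories that are strong enough. Their strength is used twice: to express consistency, and to reproduce the diagonal argument. We show that the second use requires no hypothesis of its own.

There are two established ways to make G2 precise. The first, going back to Feferman \cite{Fef60}, fixes an arithmetization $\Con(U)$. Here the standard general result is Pudl\'ak's \cite{Pud85}: no consistent c.e.\ theory $U$ interprets $\Q+\Con(U)$, where $\Q$ is Robinson's arithmetic (see \cite{Vis26} for a recent account). The second imposes derivability conditions on a provability predicate \cite{Lob55,Jer73,BS16}. One then assumes a form of the third condition $\Box\varphi\to\Box\Box\varphi$, and also a G\"odelian fixed point. Grabmayr \cite{Gra21} showed that under deviant numberings even all three conditions do not suffice.

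In both approaches the hypotheses go well beyond the definition of provability. Beklemishev and Shamkanov \cite{BS16} locate the main difficulty of the subject in saying which statements mean consistency. Visser \cite{Vis11} gave a coding-free treatment for sequential theories. Pakhomov and Visser \cite{PV22} removed the base theory from a related statement: no consistent finitely axiomatized theory one-dimensionally interprets its own extension by predicative comprehension. Their theorem covers arbitrarily weak theories, but its subject is comprehension rather than consistency.

Below $\Q$ the theorem can fail. Willard \cite{Wil01,Wil06} used self-referential axioms to build theories that prove their own Hilbert-style consistency. Pakhomov \cite{Pak19} found a natural example, the set theory $\mathsf{H}_{<\omega}$. These theories code syntax by numbers and do not prove that every number has a successor. Consequently they do not know, for instance, that any two formulas have an implication.

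This leaves two questions. First, is such a defect unavoidable? Pudl\'ak's theorem does not say so, since syntax need not be coded by numbers. Formulas form a term algebra, and the first-order theory of a term algebra is decidable, hence too weak to interpret $\Q$. Second, which theories with a partial arithmetic can be made to prove their own consistency? We answer both questions.

To state the first answer we define a finite theory $\Syn$. It has a sort of variables, a sort of formulas, the usual operations on them, and a predicate $\Thm$. Its axioms are just the closure conditions in the inductive definitions of ``distinct variables'', ``not free in'' and ``theorem''. They are positive Horn clauses in which identity does not occur. In particular $\Syn$ has a model with one variable and one formula. For a sentence $B$ we put
$$\CON(B)=\Syn+\lnot\Thm(\gn{\lnot B}).$$
Our main result (Theorem \ref{main}) is that \emph{no consistent sentence $B$ interprets $\CON(B)$}. The interpretation may have any dimension and may use parameters. It follows (Theorem \ref{lob}) that G2 and L\"ob's theorem hold for every theory and every interpretation of $\Syn$ in it, provided that one finite subtheory proves $\Thm(\gn{\alpha})$ for all the axioms $\alpha$.

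The second answer (Theorem \ref{criterion}) concerns proof size. Call a theory \emph{slow} if, whenever $p$ is a proof in it that a tower of twos exists, that tower is bounded by a fixed elementary function of $p$. A theory with a partial arithmetic has a consistent extension proving its own consistency iff it is slow. Moreover, the extension can be taken to be the theory together with the assertion that it is slow. Here we identify G\"odel numberings that are elementarily related, so this criterion does not register the finer distinctions that Willard \cite{Wil06} draws for a fixed numbering.

Let us describe the proof of the main result. If we could speak of finite sets of variables and formulas, we could build arithmetic on the variables and prove $\Con(B)$ on a cut. It is natural to try to code such sets by formulas, but the axioms of $\Syn$ say too little for this. Two variables, for example, need be neither identical nor recognized as distinct. Instead we use the interpretation of $\CON(B)$ in $B$ twice. Since $B$ is consistent according to $\Thm$, there is a second copy of syntax \emph{inside} $\Thm$. The objects of the inner copy that we need are definable, so finite sets of them are given by disjunctions in the outer copy. This yields a Boolean-valued model of $\CON(B)$ with finite relations, and we apply the classical G2 to the theory of that model. The plan of forcing a theory with enough coding and applying G2 to it is taken from \cite{PV22}.

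Sections \ref{syn}--\ref{g2} carry out this argument. Section \ref{slow} proves the criterion. The appendix shows that the totality of the operations in $\Syn$ cannot be dropped.

\section{Theories $\Syn$ and $\CON(B)$}\label{syn}
\subsection{Interpretations}
All signatures are finite. A theory whose consistency is in question has a relational signature with equality; function symbols can be replaced by their graphs. An interpretation translates each sort by a non-empty definable class of tuples, and equality by a definable congruence. It may use parameters from a non-empty definable class. A translated sentence counts as proved if it is proved for all these values of the parameters.

Let $V$ be a relational theory. A \emph{Boolean-valued interpretation} of $V$ in $U$ consists of a non-degenerate Boolean algebra, a non-empty domain for each sort, and a Boolean value $\|\alpha\|$ for each atomic formula $\alpha$, all definable in $U$. We put $\|\bot\|=0$ and define forcing by
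\begin{align*}
a\Vdash\alpha&\iff a\le\|\alpha\|\quad\text{for $\alpha$ atomic or $\bot$},\\
a\Vdash\varphi\to\psi&\iff\text{every $b\le a$ that forces $\varphi$ forces $\psi$},\\
a\Vdash\forall x\,\varphi&\iff a\Vdash\varphi\text{ for all $x$}.
\end{align*}
We require $U$ to prove that $1$ forces the axioms of $V$, including the equality axioms. This is a special case of the forcing-interpretations of \cite{PV22}. For quantifier-free $\delta$ we have $a\Vdash\delta$ iff $a\le\|\delta\|$, where $\|\delta\|$ is computed by the Boolean operations. Hence a sentence $\forall\vec x\,\exists y\,\forall\vec z\,\delta$ is forced if for all $\vec x$ there is $y$ such that $\|\delta\|=1$ for all $\vec z$.

We use three known facts about Buss's arithmetic $\Sb$. A class is \emph{inductive} if it contains zero and is closed under successor.
\begin{enumerate}
\item[(F1)] No consistent finitely axiomatized $U$ interprets $\Sb+\Con(U)$ (see \cite[Section 3]{Vis26}).
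\item[(F2)] If a theory defines a model of $\Q$, then every definable inductive class in this model contains a definable cut satisfying $\Sb$ (see \cite{Pud85}, \cite[Section V.5]{HP93} and the references in \cite[Section 3]{Vis26}).
\item[(F3)] If $U,V$ are finitely axiomatized and there is an ordinary or a Boolean-valued interpretation of $V$ in $U$, then $\Sb\vdash\Con(U)\to\Con(V)$ (see \cite[Section 5]{PV22}).
\end{enumerate}

\subsection{The axioms}\label{axioms}
Fix a relational signature. The theory $\Syn$ has a sort of \emph{variables} $x,y,\dots$ and a sort of \emph{formulas} $a,b,c,\dots$. It has a constant $0$ and an operation $x'$ on variables. It has the following operations with formulas as values: $\bot$, $a\to b$, $\forall x\,a$, and $R(x_1,\dots,x_n)$ for each symbol $R$ of the signature. Equality counts as one of these symbols, and its operation is written $x\doteq y$. The operations $\lnot,\land,\lor,\leftrightarrow,\exists$ are the usual abbreviations.

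The predicates are $x\fr y$ (distinctness), $x\fr a$ (no free occurrence) and $\Thm(a)$. In the arguments of these predicates, logical symbols always denote the operations. The axioms are the universal closures of the following.
\begin{enumerate}
\item $0\fr x'$ and $x'\fr0$. If $x\fr y$, then $x'\fr y'$.
\item $x\fr\bot$ and $x\fr\forall x\,a$. If $x\fr y_i$ for all $i$, then $x\fr R(\vec y)$. If $x\fr a$ and $x\fr b$, then $x\fr(a\to b)$. If $x\fr a$, then $x\fr\forall y\,a$.
\item $\Thm$ holds of $a\to(b\to a)$, of $(a\to(b\to c))\to((a\to b)\to(a\to c))$ and of $\lnot\lnot a\to a$.
\item $\Thm$ holds of $\forall x(a\to b)\to(\forall x\,a\to\forall x\,b)$ and of $\forall x\,a\to a$. If $x\fr a$, it holds of $a\to\forall x\,a$.
\item $\Thm$ holds of $x\doteq x$, and of $x\doteq y\to(R(\dots x\dots)\to R(\dots y\dots))$ for each $R$ and each argument place. If $x\fr y$, it holds of $\exists x\;x\doteq y$.
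\item If $\Thm(a)$ and $\Thm(a\to b)$, then $\Thm(b)$. If $\Thm(a)$, then $\Thm(\forall x\,a)$.
\end{enumerate}
Items 3--6 describe Tarski's substitution-free calculus, which is complete \cite{Tar65,KM65}. It is equivalent to the usual Hilbert calculi, provably in $\Sb$. We use it throughout, and take $\Con(B)$ to say that $\lnot B$ has no derivation in it.

We identify the actual variables $v_0,v_1,v_2,\dots$ with the terms $0,0',0'',\dots$. Every actual formula $\varphi$ then gives a closed term $\gn{\varphi}$. By induction in the metatheory, $\Syn$ proves
\begin{itemize}
\item $v_i\fr v_j$ for $i\ne j$, and $v_i\fr\gn{\varphi}$ if $v_i$ is not free in $\varphi$;
\item $\Thm(\gn{\varphi})$ for each valid $\varphi$;
\item that $\Thm$ holds of all instances of any given tautology.
\end{itemize}
By contraposition, items 4 and 6 give the following two rules. If $x\fr c$, then
\begin{gather}
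\Thm(c\to(a\to b))\text{ implies }\Thm(c\to(\exists x\,a\to\exists x\,b)),\label{r1}\\
\Thm(\exists x\,c\to c).\label{r2}
\end{gather}

\subsection{Formulas as predicates}
We need to treat arbitrary elements of the formula sort as predicate letters, although $\Syn$ has no substitution. We use Tarski's device of expressing substitution by equality and quantifiers.

Fix a number $M$ and reserve $M$ actual variables $u_1,\dots,u_M$. Let $W$ be a finite set of other actual variables. A \emph{$W$-predicate} is an element $f$ of the formula sort such that $w\fr f$ for all $w\in W$. For $n\le M$ and $x_1,\dots,x_n\in W$ we put
$$f(x_1,\dots,x_n)\;=\;\exists u_1\dots\exists u_M\,(u_1\doteq x_1\land\dots\land u_n\doteq x_n\land f).$$
Let $\Psi$ be an actual formula without reserved variables. It may contain additional predicate letters $P_1,\dots,P_r$ of arities at most $M$. We write $\Psi[\vec f\,]$ for the term built like $\gn{\Psi}$, but with $f_i(\vec x)$ in place of each atom $P_i(\vec x)$.

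\begin{lem}\label{schematic}
Let $\Psi$ be as above. For every sufficiently large finite $W$, the theory $\Syn$ proves the following for all $W$-predicates $\vec f$.
\begin{enumerate}
\item If $\Psi$ is valid: $\Thm(\Psi[\vec f\,])$.
\item If the free variables of $\Psi$ are among the distinct unreserved variables $\vec x=x_1,\dots,x_n$, where $n\le M$: there is a $W$-predicate $g$ such that $\Thm\big(\forall\vec x\,(g(\vec x)\leftrightarrow\Psi[\vec f\,])\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ have all its variables in $W$, and let $v$ be reserved or in $W$. If $v$ is not free in $\Phi$, then $v\fr\Phi[\vec f\,]$. This follows from item 2 by induction on $\Phi$. In the case of an atom $P_i(\vec x)$, a reserved $v$ is bound in $f_i(\vec x)$, and for $v\in W$ we use $v\fr f_i$.

To prove Claim 1, take a derivation of $\Psi$ without reserved variables, and let $W$ contain all its variables. We replace each line $\Phi$ by $\Phi[\vec f\,]$. By the previous paragraph the side conditions are preserved. So the only axioms that need attention are the equality axioms for the letters $P_i$. Let $E$ and $E'$ be the conjunctions of equalities occurring in $f_i(\dots x\dots)$ and $f_i(\dots y\dots)$. The actual formula $x\doteq y\to(E\to E')$ is valid, whence $\Thm(x\doteq y\to(E\land f_i\to E'\land f_i))$. Now we apply (\ref{r1}) to each reserved variable.

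To prove Claim 2, take new variables $\vec z$ in $W$. Let $E$ be $\bigwedge_{i\le n}u_i\doteq z_i$, and put
$$g=\exists\vec x\,\Big(\bigwedge_{i\le n}x_i\doteq u_i\land\Psi[\vec f\,]\Big),\qquad h=\exists\vec x\,\Big(\bigwedge_{i\le n}x_i\doteq z_i\land\Psi[\vec f\,]\Big).$$
By the first paragraph, $g$ is a $W$-predicate and $u_j\fr h$ for all $j$. Since $x_i\fr E$, rule (\ref{r1}) gives $\Thm(E\to(g\leftrightarrow h))$. From $\Thm(E\land g\to h)$ we get $\Thm(g(\vec z)\to h)$ by (\ref{r1}) and (\ref{r2}). From $\Thm(h\to(E\to E\land g))$ and $\Thm(\exists\vec u\,E)$ we get $\Thm(h\to g(\vec z))$ by (\ref{r1}). Hence $\Thm(\forall\vec z\,(g(\vec z)\leftrightarrow h))$. It remains to apply Claim 1, with $g$ for the new letter $P$, to the valid formula
$$\forall\vec z\,\Big(P(\vec z)\leftrightarrow\exists\vec x\,\Big(\bigwedge_{i\le n}x_i=z_i\land\Psi\Big)\Big)\to\forall\vec x\,(P(\vec x)\leftrightarrow\Psi).\qedhere$$
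\end{proof}

\section{Theory $\CONr(B)$}\label{rel}
The theory $\CONr(B)$ extends $\CON(B)$ by two sorts of \emph{relations}. One is for relations between variables and variables, the other for relations between variables and formulas. Each has a membership predicate $(x,y)\in r$ and two axioms: there is an empty relation, and
$$\forall r,x,y\;\exists s\;\forall x_1,y_1\;\big((x_1,y_1)\in s\leftrightarrow(x_1,y_1)\in r\lor(x_1=x\land y_1=y)\big).$$
If $B$ is consistent, then so is $\CONr(B)$. Indeed, take the actual variables and formulas, read $\Thm$ as validity, and let the relations be the finite ones.

\subsection{Arithmetic on variables}
\begin{lem}\label{arith}
Suppose that $B$ has no one-element model. Then $\CONr(B)$ defines a class $N$ of variables and operations $+,\cdot$ such that $(N,0,{}',+,\cdot)$ satisfies $\Q$, and $x\fr y$ for all distinct $x,y\in N$.
\end{lem}
\begin{proof}
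We reason in $\CONr(B)$. For a definable class $X$ of variables, let $X^\circ$ consist of those $x$ for which there is a relation $r$ with these properties:
\begin{itemize}
\item $(x,x)\in r$;
\item if $(y,y)\in r$, then $y\in X$, and either $y=0$ or $y=z'$ for some $z$ with $(z,z)\in r$.
\end{itemize}
Then $X^\circ\subseteq X$, and every non-zero element of $X^\circ$ is the successor of an element of $X^\circ$. If $X$ is inductive, then by adjunction so is $X^\circ$.

\emph{Successor.} Let $C_0=X^\circ$, where $X$ is the class of all variables, and let
$$C_1=\{x\in C_0\mid(\forall y\in C_0)\,(x=y\text{ or }x\fr y)\}.$$
Each $y\in C_0$ is $0$ or the successor of an element of $C_0$. So $C_1$ is inductive by item 1 of Section \ref{axioms}.

We claim that $x\fr x$ fails for all $x\in C_1$. Otherwise, for $i=0,1$ we have $x\fr v_i$, whether or not $x=v_i$. Then $x\fr(x\doteq v_i)$ and $\Thm(\exists x\;x\doteq v_i)$. By (\ref{r2}) we get $\Thm(x\doteq v_i)$. Item 5 gives $\Thm(v_0\doteq v_1)$, and hence $\Thm(\forall v_0\forall v_1\;v_0\doteq v_1)$. As $B$ has no one-element model, this implies $\Thm(\gn{\lnot B})$, a contradiction.

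Put $C=C_1^\circ$. Distinct elements of $C$ are related by $\fr$. By the claim and item 1, successor is injective on $C$ and omits $0$.

\emph{Partial addition and multiplication.} For $x,y,z\in C$, let $\mathsf{Add}(x,y,z)$ mean that $(y,z)$ belongs to some relation $r\subseteq C\times C$ in which every pair is $(0,x)$, or is $(v',w')$ for some $(v,w)\in r$. Then $\mathsf{Add}(x,0,z)$ iff $z=x$. Also, $\mathsf{Add}(x,y',z)$ iff $z=w'$ for some $w$ with $\mathsf{Add}(x,y,w)$. Let $x+y$ be the unique $z$ with $\mathsf{Add}(x,y,z)$, if there is exactly one. We define $x\cdot y$ in the same way, from relations in which every pair is $(0,0)$, or is $(v',w+x)$ for some $(v,w)\in r$. We obtain
$$x+0=x,\qquad x+y'=(x+y)',\qquad x\cdot0=0,\qquad x\cdot y'=x\cdot y+x,$$
whenever the right-hand sides are defined.

\emph{Totality.} The rest is Solovay's method of shortening, which \v{S}vejdar \cite{Sve07} applied to partial operations. We give the details because we need $0$ and successor to be preserved. Below, an equation or a membership statement includes the assertion that its terms are defined.
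\begin{itemize}
\item $D_1$ consists of the $y\in C$ such that for all $x,w\in C$ the sum $x+y$ is defined, and $(x+w)+y=x+(w+y)$ whenever $x+w$ is defined.
\item $D_2$ consists of the $y\in D_1$ such that for all $x,w\in D_1$ we have $x\cdot y\in D_1$, and $x\cdot(w+y)=x\cdot w+x\cdot y$ whenever $x\cdot w\in D_1$.
\item $D$ consists of the $y\in D_2$ such that for all $x\in D_1$ and $w\in D_2$ we have $w\cdot y\in D_2$ and $x\cdot(w\cdot y)=(x\cdot w)\cdot y$.
\end{itemize}
Taking these classes in order, the recursion equations show that each is inductive, and the defining identities show that each is closed under $+$. The class $D$ is also closed under multiplication: for $y,z\in D$ we have $w\cdot(y\cdot z)=(w\cdot y)\cdot z\in D_2$ and
$$x\cdot(w\cdot(y\cdot z))=(x\cdot(w\cdot y))\cdot z=((x\cdot w)\cdot y)\cdot z=(x\cdot w)\cdot(y\cdot z).$$
So both operations are total and associative on $D$, and the left distributive law holds there.

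\emph{Predecessor.} For $x\in D$ we have $x\in D^\circ$ iff $x'\in D^\circ$. Put
\begin{align*}
E&=\{y\in D^\circ\mid(\forall x\in D)\,(x\in D^\circ\leftrightarrow x+y\in D^\circ)\},\\
N&=\{y\in E\mid(\forall x\in E)\;x\cdot y\in E\}.
\end{align*}
The class $E$ is inductive and closed under predecessor. By associativity it is closed under $+$, and if $w\in D$, $x\in E$ and $w+x\in E$, then $w\in E$. Hence $N$ is inductive and closed under $+$ and $\cdot$. Finally, let $y'\in N$, where $y\in E$. For each $x\in E$ we have $x\cdot y+x\in E$, and therefore $x\cdot y\in E$. Thus $N$ is closed under predecessor, and it satisfies $\Q$.
\end{proof}

\subsection{Consistency on a cut}
\begin{lem}\label{cut}
If $B$ has no one-element model, then $\CONr(B)$ interprets $\Sb+\Con(B)$.
\end{lem}
\begin{proof}
By (F2) we may shorten the class $N$ of Lemma \ref{arith} so that it satisfies $\Sb$. In $N$ we have the usual arithmetized syntax, with a variable $v_i$ for each $i\in N$. We use a coding in which proper subformulas have smaller codes than a formula, and lines and proper initial segments have smaller codes than a derivation. Note that every $i\in N$ is itself an element of the variable sort.

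Let $n\in N$, and let $r$ be a relation between variables and formulas. Suppose that $r$ relates each formula code $c<n$ to exactly one element $c^r$, and relates no other element of $N$ to anything. We call $r$ an \emph{$n$-valuation} if in addition the following hold.
\begin{enumerate}
\item The map $c\mapsto c^r$ commutes with the operations:
$$\bot^r=\bot,\qquad R(v_{i_1},\dots,v_{i_k})^r=R(i_1,\dots,i_k),$$
$$(c\to d)^r=c^r\to d^r,\qquad(\forall v_i\,c)^r=\forall i\;c^r.$$
\item If $i\in N$ and $v_i$ is not free in $c<n$, then $i\fr c^r$.
\item If $c$ is the last line of a derivation $p<n$, then $\Thm(c^r)$.
\end{enumerate}
The empty relation is a $0$-valuation. Let $r$ be an $n$-valuation. If $n$ codes a formula, we adjoin $(n,a)$ to $r$, where $a$ is the value prescribed by condition 1. This value exists because the operations are total. Condition 2 for $n$ follows from item 2 of Section \ref{axioms}, since distinct elements of $N$ are related by $\fr$.

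If $n$ codes a derivation, its last line is an axiom or follows from the last lines of shorter derivations. By conditions 1--3 for $r$ and items 3--6 of Section \ref{axioms}, $\Thm$ holds of its value. So in all cases there is an $(n+1)$-valuation.

By (F2) there is a cut $I$ satisfying $\Sb$ such that every $n\in I$ has an $n$-valuation. Suppose that $p\in I$ is a derivation of $\lnot B$, and take a $(p+1)$-valuation. The numeral $i$ of $N$ is the term $v_i$. So by condition 1 the code of $\lnot B$ has the value $\gn{\lnot B}$. Condition 3 now gives $\Thm(\gn{\lnot B})$, a contradiction. Thus $\Con(B)$ holds in $I$.
\end{proof}

\subsection{$\CON(B)$ and $\CONr(B)$}
\begin{lem}\label{boolean}
Suppose that $B$ interprets $\CON(B)$. Then there is a Boolean-valued interpretation of $\CONr(B)$ in $\CON(B)$.
\end{lem}
\begin{proof}
Let $K$ be the given interpretation, let $\vec p$ be its parameters, and let $d$ bound the dimensions of its sorts. Let $\theta(\vec p)$ say that $K$, with the parameters $\vec p$, defines a model of $\CON(B)$. Then $B\to\exists\vec p\;\theta$ is valid.

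We reserve $M=|\vec p|+2d$ variables that are not used in the formulas below. We will apply Lemma \ref{schematic} to finitely many formulas, none of which depends on $W$. We fix a set $W$ that is large enough for all of them, and reason in $\CON(B)$.

\emph{The algebra.} For elements $a,b$ of the formula sort, let $a\le b$ mean $\Thm(\gn{\theta}\to(a\to b))$. Modulo the induced equivalence this is a Boolean algebra. If it were degenerate, we would have $\Thm(\gn{\lnot\theta})$. This gives $\Thm(\gn{\forall\vec p\,\lnot\theta})$ and then $\Thm(\gn{\lnot B})$, which is impossible.

\emph{The domains.} Let $\sigma$ be one of the two sorts of $\CON(B)$. Let $\mathsf{Cl}_\sigma(P)$ say that $\{\vec x\mid P(\vec p,\vec x)\}$ is exactly one congruence class in the $K$-domain of $\sigma$. Its free variables are $\vec p$. A \emph{name} of sort $\sigma$ is a $W$-predicate $t$ such that $\mathsf{Cl}_\sigma[t]$ is $1$ in the algebra. A name of a relation sort is any $W$-predicate. The names form the domains of our interpretation.

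\emph{The atomic values.} We put $\CONr(B)$ in relational form, replacing its operations by their graphs. If $R$ is a predicate of $\CON(B)$, a graph of an operation, or equality on one of the first two sorts, then
$$\|R(t_1,\dots,t_n)\|=\exists\vec x_1\dots\exists\vec x_n\Big(\bigwedge_i t_i(\vec p,\vec x_i)\land\gn{R^K(\vec p,\vec x_1,\dots,\vec x_n)}\Big).$$
For names $r,s$ of a relation sort we put
\begin{align*}
\|(t_1,t_2)\in r\|&=\exists\vec x\,\exists\vec y\,\big(t_1(\vec p,\vec x)\land t_2(\vec p,\vec y)\land r(\vec p,\vec x,\vec y)\big),\\
\|r=s\|&=\forall\vec x\,\forall\vec y\,\big(r(\vec p,\vec x,\vec y)\leftrightarrow s(\vec p,\vec x,\vec y)\big).
\end{align*}
Thus for quantifier-free $\delta$ we have $\|\delta(\vec t\,)\|=\delta^*[\vec t\,]$, for an actual formula $\delta^*$ with one predicate letter for each variable of $\delta$.

\emph{The universal axioms.} These are the axioms of $\CON(B)$, the functionality of the graphs, and the equality axioms. Let $\forall\vec y\,\delta$ be one of them. In any structure in which $\theta$ holds and the letters for variables and formulas define single congruence classes, $\delta^*$ is true. Hence
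$$\theta\land\bigwedge_i\mathsf{Cl}_{\sigma_i}(P_i)\to\delta^*$$
is valid, where the conjunction ranges over those letters. By Lemma \ref{schematic}(1), $\|\delta(\vec t\,)\|=1$ for all names $\vec t$.

\emph{The existential axioms.} These are the totality of the operations, the empty relation axioms and the adjunction axioms. Each has the form $\forall\vec y\,\exists z\,\forall\vec w\,\delta$. Given names for $\vec y$, Lemma \ref{schematic}(2) provides a $W$-predicate $g$ such that $\Thm$ holds of the universal closure of, respectively,
\begin{align*}
g(\vec p,\vec y)&\leftrightarrow\exists\vec x_1\dots\exists\vec x_n\Big(\bigwedge_i t_i(\vec p,\vec x_i)\land\gn{F^K(\vec p,\vec x_1,\dots,\vec x_n,\vec y)}\Big),\\
g(\vec p,\vec x,\vec y)&\leftrightarrow\bot,\\
g(\vec p,\vec x,\vec y)&\leftrightarrow r(\vec p,\vec x,\vec y)\lor\big(t_1(\vec p,\vec x)\land t_2(\vec p,\vec y)\big).
\end{align*}
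Here $F$ is the graph of the operation in question.

Read the names as predicate letters. In the first case, $\theta$, the conditions $\mathsf{Cl}$ on the $t_i$ and the defining equivalence logically imply that $g$ defines a single congruence class, namely the value of the operation. In the other two cases, $\theta$, the conditions $\mathsf{Cl}$ on all the letters for variables and formulas, and the defining equivalence logically imply $\delta^*$. By Lemma \ref{schematic}(1), $g$ is a name of the right sort, and with $g$ as $z$ we have $\|\delta\|=1$ for all names $\vec w$. So the axiom is forced.

Applied to the constants $0$ and $\bot$ and to the empty relations, this also shows that all the domains are non-empty.
\end{proof}

\section{Unprovability of consistency}\label{g2}
\begin{thm}\label{main}
No consistent sentence $B$ interprets $\CON(B)$.
\end{thm}
\begin{proof}
Suppose that $B$ is consistent and interprets $\CON(B)$. Every model of $\CON(B)$ has at least two formulas, since $\Thm$ holds of $\bot\to\bot$ and fails of $\gn{\lnot B}$. Hence $B$ has no one-element model. By Lemma \ref{cut}, $\CONr(B)$ interprets $\Sb+\Con(B)$. By Lemma \ref{boolean} and (F3),
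$$\Sb\vdash\Con(B)\to\Con(\CON(B))\quad\text{and}\quad\Sb\vdash\Con(\CON(B))\to\Con(\CONr(B)).$$
So $\CONr(B)$ interprets $\Sb+\Con(\CONr(B))$, and by (F1) it is inconsistent. But $B$ is consistent, so $\CONr(B)$ has the standard model described at the start of Section \ref{rel}.
\end{proof}

\begin{thm}\label{lob}
Let $T$ be any theory, and fix an interpretation in $T$ of the theory $\Syn$ for the signature of $T$. Suppose that some finite subtheory of $T$ proves $\Thm(\gn{\alpha})$ for every axiom $\alpha$ of $T$. Then for all sentences $\varphi$
$$T\vdash\Thm(\gn{\varphi})\to\varphi\quad\Longrightarrow\quad T\vdash\varphi.$$
In particular, if $T$ is consistent, then $T\nvdash\lnot\Thm(\bot)$.
\end{thm}
\begin{proof}
Let $A$ be a conjunction of finitely many axioms of $T$ that includes the given finite subtheory, verifies the interpretation, and proves $\Thm(\gn{\varphi})\to\varphi$. Then $A\vdash\Thm(\gn{A})$. Let $B$ be $A\land\lnot\varphi$. It proves $\lnot\Thm(\gn{\varphi})$. Since $A\to(\lnot B\to\varphi)$ is a tautology, $B$ proves $\lnot\Thm(\gn{\lnot B})$. Thus $B$ interprets $\CON(B)$, and by Theorem \ref{main} it is inconsistent. So $A\vdash\varphi$.
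\end{proof}

\begin{rem}
The finite subtheory exists whenever the axioms of $T$ are generated by finitely many clauses under which $T$ proves $\Thm$ to be closed. An example is the clause ``every instance of separation is a theorem''. Some such uniformity is necessary. Feferman's predicate \cite{Fef60} for $\mathsf{PA}$ is provability from the largest consistent initial part of the axioms. The theory $\mathsf{PA}$ proves that it satisfies $\Syn$ and fails of $\bot$, and proves separately for each axiom that it holds of that axiom.
\end{rem}

\begin{rem}
The usual arithmetization interprets $\CON(B)$ in $\Sb+\Con(B)$. So Theorem \ref{main} includes the classical statement (F1), which we used in its proof. We did not need to decide whether $\CON(B)$ itself interprets $\Q$.
\end{rem}

\section{Non-G\"odelian theories}\label{slow}
We turn to theories that, like $\mathsf{H}_{<\omega}$, code syntax by numbers but need not prove any operation total.

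\subsection{Partial arithmetic}
As in \cite{Pak19}, the predicate-only arithmetical language has $=$, $\le$ and the graphs of successor, $+$, $\cdot$ and $2^x$. Its $\Pi_1$ sentences form the class $\Pi_1^{\pred}$. We write $2^x_0=x$ and $2^x_{k+1}=2^{2^x_k}$, and $\EA$ is elementary arithmetic. The formulas ``$x$ is $r$'', ``$x$ is $2^0_n$'' and ``$2^x_k$ exists'' are written by iterating the graphs of successor and exponentiation $r$, $n$ and $k$ times. We identify proofs with their G\"odel numbers.

An \emph{arithmetical theory} is a theory $T$ with an elementary set of axioms and a fixed translation of this language, with non-empty domain, under which $T$ proves all $\Pi_1^{\pred}$ theorems of $\EA$. The theories $\mathsf{H}$ and $\mathsf{H}_{<\omega}$ are arithmetical by \cite[Section 5]{Pak19}. An \emph{extension} of $T$ is obtained by adding an elementary set of axioms.

For each elementary formula $\psi(x)$ there are a number $a$ and a bounded predicate-only formula $\psi^*(x,y)$ such that $\EA\vdash y=2^x_a\to(\psi(x)\leftrightarrow\psi^*(x,y))$. Both can be computed elementarily from $\psi$. For $k\ge a$ we put
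\begin{align*}
\psi^{\pred}(x)&:\quad\exists y\,(y=2^x_a\land\psi^*(x,y)),\\
(\forall\psi)^k&:\quad\forall x\,(2^x_k\text{ exists}\to\psi^{\pred}(x)).
\end{align*}
Over $T$ the latter is equivalent to a $\Pi_1^{\pred}$ sentence. Let $\Con^k(T)$ be $(\forall\psi)^k$, where $\psi(x)$ says that $x$ is not a $T$-proof of $\bot$. We call $T$ \emph{self-verifying} if $T\vdash\Con^k(T)$ for some $k$. An elementary change of numbering, verifiable in $\EA$, affects only the value of $k$. The main theorem of \cite{Pak19} implies that $\mathsf{H}_{<\omega}$ is self-verifying.

We need two standard properties of arithmetical theories.
\begin{enumerate}
\item[(P1)] If $\EA\vdash\forall x\,((\forall w\le2^x_c)\,\psi(w)\to\chi(x))$, then for each $k$ there is $l$ such that $T\vdash(\forall\psi)^k\to(\forall\chi)^l$.
\end{enumerate}
Indeed, for large $l$ the following is a $\Pi_1^{\pred}$ theorem of $\EA$: if $y=2^x_l$, and $\psi^{\pred}(w)$ holds for all $w$ with $2^w_k\le y$, then $\chi^{\pred}(x)$ holds. All its witnesses are bounded by $y$.
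\begin{enumerate}
\item[(P2)] For fixed $\psi$, the following have $T$-proofs bounded by an elementary function of $r$, and $\EA$ verifies this:
\begin{itemize}
\item ``if $x$ is $r$ and $2^x_a$ exists, then $\psi^{\pred}(x)$'', when $\psi(r)$ is true;
\item ``if $x$ is $r$, then $\lnot\psi^{\pred}(x)$'', when $\psi(r)$ is false;
\item ``either $x$ is one of $0,\dots,r$, or $r$ exists and is below $x$'';
\item ``$x$ is $r$ iff $x$ is $2^0_n$'', when $r=2^0_n$.
\end{itemize}
\end{enumerate}
This is the usual proof of completeness for bounded formulas. It uses finitely many $\Pi_1^{\pred}$ theorems of $\EA$, namely the order axioms and the recursion equations. No totality is needed, because every number used lies below one that is assumed to exist.

\subsection{Slow theories}
Let $\mathsf{Slow}_k(p)$ be the elementary formula
\begin{center}
for every $n$, if $p$ is a $T$-proof of ``$2^0_n$ exists'', then $2^0_n\le2^p_k$.
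\end{center}
The theory $T$ is \emph{slow} if $\forall p\;\mathsf{Slow}_k(p)$ is true for some $k$.

The next lemma uses the finite version of G\"odel's argument, due to Friedman and Pudl\'ak (see \cite{Pud86}). Solovay and Willard used related arguments for theories without total addition (see \cite{Wil06}).

\begin{lem}\label{necessary}
Every consistent self-verifying arithmetical theory $U$ is slow.
\end{lem}
\begin{proof}
By the diagonal lemma in $\EA$ there is an elementary formula $\chi(x)$ that is $\EA$-provably equivalent to
\begin{center}
if $x=2^0_n$ for some $n$, then no $p\le x$ is a $U$-proof of $\gamma_n$,
\end{center}
where $\gamma_n$ is the sentence $\exists z\,(z\text{ is }2^0_n\land\chi^{\pred}(z))$.

Reason in $\EA$, and suppose that $\chi(x)$ fails. Then $x=2^0_n$ and $\gamma_n$ has a proof $p\le x$. By (P2), $\lnot\gamma_n$ has a proof that is elementary in $x$. So for a constant $c$,
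\begin{equation}\label{refute}
\EA\vdash\lnot\chi(x)\to\text{some $q\le2^x_c$ is a $U$-proof of $\bot$}.
\end{equation}
As $U$ is self-verifying, (P1) gives $U\vdash(\forall\chi)^l$ for some $l$. Therefore any $U$-proof $q$ of ``$2^0_{n+l}$ exists'' can be continued to a $U$-proof of $\gamma_n$. The latter is at most $2^q_b$, where $b$ does not depend on $q$ or $n$.

If $U$ is not slow, there is such a proof $q$ with $2^q_{b+l}<2^0_{n+l}$. Then $2^q_b<2^0_n$, so $\chi(2^0_n)$ is false. By (\ref{refute}), $U$ is inconsistent.
\end{proof}

Willard proves the consistency of his systems by showing that a refutation is too short to reach the counterexample it needs. The next lemma follows that idea, but it uses no finite models and no self-referential axiom.

\begin{lem}\label{sufficient}
Suppose that $T$ is arithmetical and $\forall p\;\mathsf{Slow}_k(p)$ is true. Then for all sufficiently large $K$ the theory $U_K=T+(\forall\,\mathsf{Slow}_k)^K$ is consistent and self-verifying.
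\end{lem}
\begin{proof}
Reason in $\EA$. Let $q$ be a $U_K$-proof of $\bot$. Put $r=\max(q,K)$, and let $n$ be greatest with $2^0_n\le r$. Assume that $\mathsf{Slow}_k(w)$ holds for all $w\le r$.

The deduction theorem turns $q$ into a $T$-proof of
$$\exists x\,\big(2^x_K\text{ exists}\land\lnot\mathsf{Slow}_k^{\pred}(x)\big).$$
By (P2), $T$ proves that such an $x$ is none of $0,\dots,r$. Hence it proves that $2^0_n$ exists and is at most $x$. Also, $T$ proves that if $u\le v$ and $2^v$ exists, then $2^u$ exists and is at most $2^v$. Applying this $K$ times, we obtain a $T$-proof $p$ of ``$2^0_{n+K}$ exists''.

The proof $p$ is given by one elementary function of $q$ and $K$. So $p\le2^r_c$, for a constant $c$ that does not depend on $K$. If $\mathsf{Slow}_k(p)$ also holds, then
$$2^0_{n+K}\le2^p_k\le2^r_{c+k}<2^0_{n+1+c+k},$$
and therefore $K\le c+k$.

Now fix $K>c+k$. We have shown in $\EA$ that if $\mathsf{Slow}_k(w)$ holds for all $w\le2^{\max(q,K)}_c$, then $q$ is not a $U_K$-proof of $\bot$. Since $\mathsf{Slow}_k$ holds of all numbers, $U_K$ is consistent. By (P1), $U_K\vdash\Con^l(U_K)$ for some $l$.
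\end{proof}

\begin{thm}\label{criterion}
For an arithmetical theory $T$ the following are equivalent.
\begin{enumerate}
\item $T$ has a consistent self-verifying extension.
\item $T$ is slow.
\item For some $k$ and $K$, the sentence $(\forall\,\mathsf{Slow}_k)^K$ is true, and its addition to $T$ gives a consistent self-verifying theory.
\end{enumerate}
\end{thm}
\begin{proof}
A $T$-proof is also a proof in any extension of $T$. So 1 implies 2 by Lemma \ref{necessary}. By Lemma \ref{sufficient}, 2 implies 3, and 3 trivially implies 1.
\end{proof}

A theory with total successor is not slow, since repeated shortening of cuts proves ``$2^0_n$ exists'' by proofs elementary in $n$ \cite{Pud85,Pud86}. On the other hand, $\mathsf{H}_{<\omega}$ is slow by Lemma \ref{necessary}. Its finite subtheories have finite models, but this is not by itself the reason it escapes G2.

\begin{cor}
The theory $\mathsf{H}+\{\text{``$2^0_n$ exists''}\mid n\in\mathbb{N}\}$ has the same theorems as $\mathsf{H}_{<\omega}$, but it has no consistent self-verifying extension.
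\end{cor}
\begin{proof}
Over $\mathsf{H}$, both lists of axioms amount to the existence of each finite ordinal. In the new theory ``$2^0_n$ exists'' has a one-line proof, which is elementary in $n$. So this theory is not slow, and Theorem \ref{criterion} applies.
\end{proof}

\appendix
\section{$\CON(B)$ and Robinson's arithmetic $\mathsf{R}$}
Let $\CON^{\mathsf{part}}(B)$ be obtained from $\CON(B)$ as follows. The operations are allowed to be partial. Each axiom is required only when all its terms are defined. For each closed term we add an axiom saying that it is defined.

Suppose that $B$ is consistent. Then every finite subtheory of $\CON^{\mathsf{part}}(B)$ has a finite model: take a large enough finite part of the actual syntax, closed under subterms, and read $\Thm$ as validity. Visser \cite{Vis14} proved that Robinson's arithmetic $\mathsf{R}$ interprets every c.e.\ theory whose finite subtheories all have finite models. Hence every consistent sentence $B$ that interprets $\mathsf{R}$ also interprets $\CON^{\mathsf{part}}(B)$. Compare his observation in \cite{Vis26} that $\mathsf{R}$ interprets $\mathsf{R}+\Con(\mathsf{R})$ for a suitable form of the consistency statement.

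So the totality of the operations is essential in Theorem \ref{main}. With total operations, no consistent sentence proves its own consistency under any representation of syntax. With partial operations, every consistent sentence that interprets $\mathsf{R}$ does so under some representation. This is why the representation had to be fixed in Section \ref{slow}.

\end{document}
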